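# A short proof of existence and global second-order regularity for anisotropic parabolic equations with variable exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arora and Shmarev proved existence, uniqueness, higher integrability and global second-order spatial regularity for the equation $u_t-\sum_i D_i(|D_iu|^{p_i(x,t)-2}D_iu)=f$, assuming that the exponents $p_i$ are close to one another. We give a short proof based on one isotropic Gagliardo–Nirenberg inequality and the linear Gronwall lemma. It needs no relation between the exponents, and it gives a larger integrability exponent.

## 1. Introduction

Let $N\ge2$, $\Omega\subset\mathbb R^N$, $Q=\Omega\times(0,T)$ and $D_i=\partial/\partial x_i$. We study

$$
u_t-\sum_{i=1}^N D_i\big(|D_iu|^{p_i-2}D_iu\big)=f\ \text{ in }Q,\qquad u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0. \tag{1}
$$

The exponents $p_i:\overline Q\to[p^-,p^+]\subset(1,\infty)$ are Lipschitz with constant $L$. We assume one of the following:

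- **(B)** $\Omega$ is a box with faces parallel to the coordinate planes.
- **(S)** $\Omega$ is a bounded $C^2$ domain, and $p_i=2$ on $\partial\Omega\times[0,T]$ for all $i$.

We write $(g,h)=\int_\Omega g\cdot h\,dx$, $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $\nabla$ for the spatial gradient. Unless stated otherwise, the positive constants $c,C$ depend only on $N,\Omega,T,p^\pm,L$. Put

$$
\mathbb W=\{\phi\in L^2(Q)\cap L^1(0,T;W^{1,1}_0(\Omega)):\ |D_i\phi|^{p_i}\in L^1(Q)\text{ for all }i\}.
$$

A *solution* of (1) is a function $u\in\mathbb W\cap C([0,T];L^2(\Omega))$ with $u_t\in L^2(Q)$, $u(0)=u_0$ and

$$
\int_Q\Big(u_t\phi+\sum_i|D_iu|^{p_i-2}D_iu\,D_i\phi\Big)=\int_Qf\phi\qquad\text{for all }\phi\in\mathbb W. \tag{2}
$$

By Lemma 1 below, this agrees with the definition in [2].

**Theorem.** *Assume (B) or (S), and put $q_i=\max\{2,p_i(\cdot,0)\}$. Let $f\in L^2(0,T;H^1_0(\Omega))$, and let $u_0\in H^1_0(\Omega)$ satisfy $|D_iu_0|^{q_i}\in L^1(\Omega)$ for all $i$. Set*

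$$
M=1+\|u_0\|^2+\int_0^T\|f\|^2dt,\qquad K=1+\sum_i\int_\Omega|D_iu_0|^{q_i}dx+\int_0^T\|f\|_{H^1}^2dt .
$$

*Then (1) has a unique solution $u$. The functions $V_i=|D_iu|^{(p_i-2)/2}D_iu$ belong to $L^2(0,T;H^1(\Omega))$, and, with $V=(V_1,\dots,V_N)$,*

$$
\operatorname*{ess\,sup}_{(0,T)}\Big(\|u\|_{H^1}^2+\sum_i\int_\Omega|D_iu|^{p_i}dx\Big)+\int_0^T\big(\|u_t\|^2+\|V\|_{H^1}^2\big)dt\le e^{CM}K, \tag{3}
$$

$$
\sum_i\int_Q|D_iu|^{p_i(1+2/N)}\le\big(e^{CM}K\big)^{1+2/N}. \tag{4}
$$

### Previous results

Weak solutions of such equations were constructed by Antontsev and Shmarev [1]. Tersenov and Tersenov [13, 14] obtained spatially Lipschitz solutions for more regular data, when the exponents are constant or depend only on $t$.

For exponents depending on both $x$ and $t$, the best result we know, and its only proof known to us, are due to Arora and Shmarev [2, Theorems 2.2, 2.5, 2.9]. In addition to our hypotheses they assume

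$$
\frac{2N}{N+2}<p_i<p_h^*,\qquad \mu:=\sup_Q\frac{\max_ip_i}{\min_ip_i}<1+\frac1N, \tag{5}
$$

where $p_h^*$ is the Sobolev conjugate of the harmonic mean of the $p_i$. In some cases, for instance when all $p_i\ge2$, they allow $\mu<1+2/N$. In case (S) they also need $\partial\Omega\in C^k$ with $k\ge1+N(1/2-1/p^+)$. In place of (4) they obtain

$$
|D_iu|^{p_i+r}\in L^1(Q)\qquad\text{for }0<r<r^*=\frac{4-2N(\mu-1)}{N+2}. \tag{6}
$$

Later work treats different operators. For example, [3] concerns the isotropic $p(x,t)$-Laplacian. Oh [12] proves interior estimates without a gap condition for double phase systems whose coefficient depends only on time.

### What is new

The difficulty in (1) is that differentiating the exponents produces terms of size $|D_iu|^{p_i}\ln^2|D_iu|$, which exceed the energy. In [2, Section 7] they are controlled by a special interpolation inequality. Its proof uses the anisotropic Sobolev embedding, a covering by small cylinders on which the exponents are frozen, and a system of inequalities between those exponents. This is where the bound on $\mu$ arises. Two successive limit passages follow.

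Our proof removes that interpolation inequality and everything used to prove it. The logarithmic terms are bounded pointwise by $C(1+|V|^{2+2/N})$, which involves only a constant exponent. The ordinary Gagliardo–Nirenberg inequality for $V$ then gives

$$
Z'\le C(1+\|V\|^2)Z+\|f\|_{H^1}^2
$$

for a suitable energy $Z$. The coefficient $\|V\|^2$ is integrable in time by the basic energy estimate, so Gronwall's lemma applies. One limit passage suffices, and convergence of the gradients comes from one integration by parts.

The result is also stronger. Condition (5) is dropped, a $C^2$ boundary suffices in case (S), and (4) improves (6), because (5) implies $2p_i/N>4/(N+2)\ge r^*$.

Two statements in [2] need interpretation. The notation $V_i\in W^{1,2}(Q_T)$ there refers to spatial derivatives, and the constant in the main estimate must depend on the data. Section 5 shows that both statements are false if read otherwise.

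**Credit.** The regularization, the Galerkin basis and the test functions $u$, $u_t$, $\Delta u$ are those of [2]. Using the energy as an integrable Gronwall coefficient is Ladyzhenskaya's device for the two-dimensional Navier–Stokes equations [10]. Applying Sobolev inequalities to $V$ is standard for the $p$-Laplacian [5]. Deducing pointwise convergence from strict monotonicity goes back to Leray and Lions. No result of [2] is used.

## 2. Standard tools

We use the following classical facts.

**(a)** On a bounded Lipschitz domain, every $w\in H^1(\Omega)$ satisfies

$$
\int_\Omega|w|^{2+4/N}\le C\|w\|^{4/N}\|w\|_{H^1}^2,\qquad \int_{\partial\Omega}|w|^2\le C\|w\|\,\|w\|_{H^1}. \tag{7}
$$

The first is the Gagliardo–Nirenberg inequality [11]. The second is the $W^{1,1}$ trace inequality applied to $|w|^2$.

**(b)** If $\Omega$ is bounded and $C^2$, and $w\in H^2(\Omega)\cap H^1_0(\Omega)$, then

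$$
\|\Delta w\|^2-\|D^2w\|^2=\int_{\partial\Omega}\mathcal H\,|\nabla w|^2, \tag{8}
$$

where the bounded function $\mathcal H$ is the sum of the principal curvatures. This is [9, Theorem 3.1.1.1] applied to $\nabla w$.

**(c)** Let $\psi_k$ be an $L^2$-orthonormal basis of Dirichlet eigenfunctions, $-\Delta\psi_k=\lambda_k\psi_k$, with $\lambda_1\le\lambda_2\le\cdots$. Then $\psi_k\in H^2(\Omega)\cap C^1(\overline\Omega)$ and, for some $\kappa=\kappa(N)$,

$$
\|\psi_k\|_{C^1}\le C\lambda_k^\kappa,\qquad \lambda_k\ge ck^{2/N}.
$$

In a box the $\psi_k$ are products of sines, and these bounds are explicit. In a $C^2$ domain, the first bound follows by alternating the Sobolev embedding finitely many times with the estimate $\|\psi_k\|_{W^{2,s}}\le C_s\lambda_k\|\psi_k\|_{L^s}$, $2\le s<\infty$ [8, Theorem 9.15, Lemma 9.17]. The second follows by comparison with a box containing $\Omega$. We put $S_m=\operatorname{span}\{\psi_1,\dots,\psi_m\}$.

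**(d)** For exponents with values in a compact subset of $(1,\infty)$, Hölder's inequality holds in the spaces $L^{q(\cdot)}$, and $g_n\to g$ in $L^{q(\cdot)}$ if and only if $\int|g_n-g|^q\to0$ [6].

Given any Lipschitz exponents $q_1,\dots,q_N:\overline\Omega\to(1,\infty)$, let

$$
X_{\vec q}=\{w\in L^2(\Omega)\cap W^{1,1}_0(\Omega):\ D_iw\in L^{q_i(\cdot)}(\Omega)\text{ for all }i\},
$$

with norm $\|w\|+\sum_i\|D_iw\|_{q_i(\cdot)}$. The next lemma is essentially known [2, 7]. We include a proof, whose first part is Zhikov's mollification argument.

**Lemma 1.** *Both $C_c^\infty(\Omega)$ and $\bigcup_mS_m$ are dense in $X_{\vec q}$.*

*Proof.* Let $w\in X_{\vec q}$, extended by zero. Here constants may depend on $w$ and $\vec q$. By truncation we may assume that $w$ is bounded, so that multiplication by a smooth function keeps it in $X_{\vec q}$. Since $\Omega$ is Lipschitz, a partition of unity reduces us to the case where $\operatorname{supp}w+hB\subset\Omega$ for some closed ball $B\subset B(0,1)$ and all small $h>0$.

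Take a mollifier $\rho\ge0$ supported in $B$. Then $\rho_h*w\in C_c^\infty(\Omega)$ and $\rho_h*w\to w$ in $L^2$. Put $g=D_iw$, $q=q_i$ and $q_h(x)=\min\{q(y):y\in\overline\Omega,\ |y-x|\le h\}$. Since $|\rho_h*g|\le Ch^{-N}$ and $0\le q-q_h\le Ch$, Jensen's inequality gives

$$
|\rho_h*g|^{q}\le C|\rho_h*g|^{q_h}\le C\big(1+\rho_h*|g|^q\big)\quad\text{in }\Omega .
$$

The right side converges in $L^1$, and $\rho_h*g\to g$ a.e. By Vitali's theorem, $\int_\Omega|\rho_h*g-g|^q\to0$. Thus $C_c^\infty(\Omega)$ is dense.

If $w\in C_c^\infty(\Omega)$, then $|(w,\psi_k)|=\lambda_k^{-n}|(\Delta^nw,\psi_k)|\le\lambda_k^{-n}\|\Delta^nw\|$ for every $n$. By (c), the eigenfunction expansion of $w$ converges in $C^1(\overline\Omega)$, hence in $X_{\vec q}$. ∎

## 3. The a priori estimate

In this section $0<\varepsilon\le1$, the function $u$ is a Galerkin approximation, and

$$
\omega_i=(\varepsilon^2+|D_iu|^2)^{1/2},\qquad A_i=\omega_i^{p_i-2}D_iu,\qquad V_i=\omega_i^{(p_i-2)/2}D_iu .
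$$

Let $q_i$ be as in the Theorem. By Lemma 1 there are $u_{0m}\in S_m$ with $u_{0m}\to u_0$ in $X_{\vec q}$. We consider only $m$ so large that $\|u_{0m}\|^2\le M$ and $\sum_i\int_\Omega|D_iu_{0m}|^{q_i}\le CK$. Define $u(t)\in S_m$ by

$$
(u_t,\phi)+(A,\nabla\phi)=(f,\phi)\quad\text{for all }\phi\in S_m,\qquad u(0)=u_{0m}. \tag{9}
$$

This system of ordinary differential equations has a locally Lipschitz nonlinearity and an $L^2$ forcing term. It therefore has a local solution of class $H^1$ in time.

Since $A\cdot\nabla u=|V|^2$, the choice $\phi=u$ gives $\frac12\frac d{dt}\|u\|^2+\|V\|^2=(f,u)$. By Gronwall's lemma, the solution exists on $[0,T]$ and

$$
\sup_{[0,T]}\|u\|^2+\int_0^T\|V\|^2dt\le CM. \tag{10}
$$

Define the absolutely continuous function

$$
Z(t)=1+\frac12\|\nabla u\|^2+\sum_i\int_\Omega\frac{\omega_i^{p_i}}{p_i}\,dx .
$$

Our choice of $u_{0m}$ gives $Z(0)\le CK$.

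**Proposition 2.** *Uniformly in $m$ and $\varepsilon$,*

$$
\sup_{[0,T]}Z+\int_0^T\big(\|u_t\|^2+\|V\|_{H^1}^2\big)dt\le e^{CM}K .
$$

*Proof.* For each $t$, the functions $A_i$ and $V_i$ are smooth functions of $p_i$ and $D_iu$. Hence they lie in $H^1(\Omega)\cap C(\overline\Omega)$, and the chain rule applies.

**Step 1: pointwise inequalities.** Put

$$
\theta_i=\frac{|D_iu|^2}{\omega_i^2}\in[0,1],\qquad R_i=\omega_i^{p_i}(1+\ln^2\omega_i).
$$

We have $V_i^2=\theta_i\omega_i^{p_i}$. If $|D_iu|\ge1$ then $\theta_i\ge1/2$, and otherwise $\omega_i\le\sqrt2$. Also $y(1+\ln^2y)\le C(1+y^{1+1/N})$ for all $y>0$, which we use with $y=\omega_i^{p_i}$. Therefore

$$
V_i^2\le\omega_i^{p_i}\le C(1+V_i^2),\qquad R_i\le C\big(1+|V|^{2+2/N}\big). \tag{11}
$$

In particular, $1+\|V\|^2\le p^+Z$.

Set $G_i=\omega_i^{(p_i-2)/2}\nabla D_iu$ and $b_i=V_i\ln\omega_i\,\nabla p_i$. Differentiation gives

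$$
\nabla A_i\cdot\nabla D_iu=\big(1+(p_i-2)\theta_i\big)|G_i|^2+b_i\cdot G_i,\qquad
\nabla V_i=\Big(1+\frac{p_i-2}2\theta_i\Big)G_i+\frac{b_i}2. \tag{12}
$$

Here $1+(p_i-2)\theta_i\ge\min\{1,p^--1\}>0$ and $|b_i|^2\le L^2R_i$. Young's inequality yields

$$
\nabla A_i\cdot\nabla D_iu\ge c|\nabla V_i|^2-CR_i. \tag{13}
$$

Differentiation in time gives

$$
\partial_t\frac{\omega_i^{p_i}}{p_i}=A_iD_iu_t+\frac{p_i\ln\omega_i-1}{p_i^2}\,\omega_i^{p_i}\,\partial_tp_i\le A_iD_iu_t+CR_i. \tag{14}
$$

**Step 2: integration by parts.** We claim that

$$
(\operatorname{div}A,\Delta u)\ge\sum_i(\nabla A_i,\nabla D_iu)-C\|V\|\,\|V\|_{H^1}. \tag{15}
$$

In case (B), $u(t)$ is smooth on $\overline\Omega$, and for $i\ne j$

$$
(D_iA_i,D_j^2u)=-(A_i,D_iD_j^2u)=(D_jA_i,D_jD_iu).
$$

There are no boundary terms, because tangential derivatives of $u$ vanish on each face. Indeed, $D_j^2u=0$ on the faces normal to the $x_i$-axis. On the faces normal to the $x_j$-axis we have $D_iu=0$, hence $A_i=0$. For $i=j$ the two outer expressions are identical. Summing over $i,j$ gives (15), without the last term.

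In case (S), $A=V=\nabla u$ on $\partial\Omega$, so $F=A-\nabla u\in H^1_0(\Omega)^N$. The identity $(\operatorname{div}F,\Delta u)=\sum_i(\nabla F_i,\nabla D_iu)$ holds for fields in $C_c^\infty(\Omega)^N$, and by density for this $F$. Hence, by (8),

$$
(\operatorname{div}A,\Delta u)-\sum_i(\nabla A_i,\nabla D_iu)=\|\Delta u\|^2-\|D^2u\|^2=\int_{\partial\Omega}\mathcal H|V|^2 .
$$

The trace inequality in (7) gives (15).

**Step 3: Gronwall's lemma.** Take $\phi=u_t-\Delta u\in S_m$ in (9). Since $\Delta u(t)$ and $f(t)$ lie in $H^1_0(\Omega)$, for a.e. $t$ we get

$$
\|u_t\|^2+\frac12\frac d{dt}\|\nabla u\|^2+(A,\nabla u_t)+(\operatorname{div}A,\Delta u)=(f,u_t)+(\nabla f,\nabla u).
$$

Insert (13), (14) and (15), bound $R_i$ by (11), and use $1+\|V\|^2\le p^+Z$. This gives

$$
Z'+\frac12\|u_t\|^2+c\|V\|_{H^1}^2\le\|f\|_{H^1}^2+CZ+C\int_\Omega|V|^{2+2/N}+C\|V\|\,\|V\|_{H^1}. \tag{16}
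$$

By the Cauchy–Schwarz inequality and (7),

$$
\int_\Omega|V|^{2+2/N}\le\|V\|\Big(\int_\Omega|V|^{2+4/N}\Big)^{1/2}\le C\|V\|^{1+2/N}\|V\|_{H^1}.
$$

Since $1+2/N\le2$, the last two terms of (16) are together at most

$$
C(1+\|V\|^2)\|V\|_{H^1}\le\frac c2\|V\|_{H^1}^2+C(1+\|V\|^2)^2\le\frac c2\|V\|_{H^1}^2+C(1+\|V\|^2)Z .
$$

Thus

$$
Z'+\frac12\|u_t\|^2+\frac c2\|V\|_{H^1}^2\le gZ+\|f\|_{H^1}^2,\qquad g=C(1+\|V\|^2).
$$

By (10), $\int_0^Tg\,dt\le CM$. Multiply by $\exp(-\int_0^tg)$, integrate, and use $Z(0)\le CK$. Since $M\ge1$, constant factors can be absorbed into $e^{CM}$. ∎

## 4. Proof of the Theorem

Take $\varepsilon=1/m$, and denote the functions of Section 3 by $u_m$, $A^m$, $V^m$. From now on, $u$ and $V$ refer to the limit.

**Compactness.** By Proposition 2, $u_m$ is bounded in $L^\infty(0,T;H^1_0)\cap H^1(0,T;L^2)$. By the Rellich and Arzelà–Ascoli theorems, a subsequence satisfies

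$$
u_m\to u\ \text{ in }C([0,T];L^2(\Omega)),\qquad \nabla u_m\rightharpoonup\nabla u,\quad\partial_tu_m\rightharpoonup u_t\ \text{ in }L^2(Q).
$$

Then $u(0)=u_0$ and $u\in L^\infty(0,T;H^1_0)$. The convex functional $w\mapsto\int_Q|w|^{p_i}$ is weakly lower semicontinuous on $L^2(Q)$, so $u\in\mathbb W$.

**Pointwise convergence of the gradients.** Fix $i$. Suppressing the dependence on $(x,t)$, put

$$
v_m(s)=(m^{-2}+s^2)^{(p_i-2)/4}s,\qquad v(s)=|s|^{(p_i-2)/2}s .
$$

These functions are strictly increasing in $s$. Moreover, $v_m\to v$ pointwise and $v_m(s)^2\le(1+s^2)^{p_i/2}$. By dominated convergence, $v_m(D_iu)\to V_i$ in $L^2(Q)$.

Consider the nonnegative function $J_m=\big(v_m(D_iu_m)-v_m(D_iu)\big)D_i(u_m-u)$. Since $v_m(D_iu_m)=V_i^m$, integration by parts gives

$$
\int_QJ_m=-\int_Q(u_m-u)\,D_iV_i^m-\int_Qv_m(D_iu)\,D_i(u_m-u)\longrightarrow0 .
$$

The first integral tends to zero because $D_iV_i^m$ is bounded in $L^2(Q)$. The second pairs a strongly convergent sequence with a weakly null one.

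Along a subsequence, $J_m\to0$ a.e. Fix a point where this holds, and let $s=D_iu$ there. If $D_iu_m\ge s+\delta$ for some $\delta>0$ and infinitely many $m$, then for those $m$

$$
J_m\ge\delta\big(v_m(s+\delta)-v_m(s)\big)\longrightarrow\delta\big(v(s+\delta)-v(s)\big)>0,
$$

a contradiction. The case $D_iu_m\le s-\delta$ is symmetric. Hence, along a subsequence, $\nabla u_m\to\nabla u$ a.e. in $Q$.

**The estimates.** It follows that $V^m\to V$ a.e. By Proposition 2, the convergence also holds weakly in $L^2(0,T;H^1)$ and weakly-$*$ in $L^\infty(0,T;L^2)$. Since $V_i^2=|D_iu|^{p_i}$, lower semicontinuity of the norms gives (3). By (7),

$$
\sum_i\int_Q|D_iu|^{p_i(1+2/N)}\le\int_Q|V|^{2+4/N}\le C\operatorname*{ess\,sup}_{(0,T)}\|V\|^{4/N}\int_0^T\|V\|_{H^1}^2dt,
$$

so (4) follows from (3).

**The equation.** We have $A_i^m\to A_i:=|D_iu|^{p_i-2}D_iu$ a.e. The bound on $Z$ shows that $A^m$ is bounded in $L^\sigma(Q)$, where $\sigma=p^+/(p^+-1)>1$. Hence $A^m\to A$ in $L^1(Q)$.

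Take $\phi=\psi_k$ in (9), multiply by an arbitrary bounded measurable function of $t$, integrate, and let $m\to\infty$. We find that, for a.e. $t$,

$$
(u_t,\phi)+(A,\nabla\phi)=(f,\phi)\qquad\text{for all }\phi\in\textstyle\bigcup_kS_k .
$$

For a.e. $t$ we have $u_t(t),f(t)\in L^2(\Omega)$ and $A_i(t)\in L^{p_i'(\cdot,t)}(\Omega)$, where $p_i'=p_i/(p_i-1)$. By Hölder's inequality and Lemma 1, the identity extends to all $\phi\in X_{\vec p(\cdot,t)}$. If $\phi\in\mathbb W$, then $\phi(t)\in X_{\vec p(\cdot,t)}$ for a.e. $t$. Integration in time gives (2).

**Uniqueness.** Let $u,\tilde u$ be two solutions. Test both equations with $(u-\tilde u)\mathbf 1_{(0,\tau)}\in\mathbb W$ and subtract. Since $s\mapsto|s|^{p_i-2}s$ is increasing, $\|u(\tau)-\tilde u(\tau)\|^2\le0$ for every $\tau$. This completes the proof. ∎

## 5. Comparison with the statements in [2]

The Theorem contains the existence, uniqueness and regularity assertions of [2, Theorems 2.2, 2.5, 2.9]. We now justify the two interpretations made in Section 1 and recover the side results of that paper.

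**5.1. The notation $W^{1,2}(Q_T)$.** In [2], second-order regularity is written as $V_i\in W^{1,2}(Q_T)$. The proof there estimates only the spatial derivatives $D_jV_i$, and in [3] the same authors use this notation expressly for spatial regularity. The statement thus means $V_i\in L^2(0,T;H^1(\Omega))$, which is what we proved.

The time derivative cannot be included, even for the heat equation. Take $p_i\equiv2$, $f=0$ and $u_0=\sum c_k\psi_k$ with $\sum\lambda_kc_k^2<\infty=\sum\lambda_k^2c_k^2$. All hypotheses of [2] hold, but

$$
\int_0^T\|\partial_tV\|^2dt=\frac12\sum_k\lambda_k^2c_k^2\big(1-e^{-2\lambda_kT}\big)=\infty .
$$

**5.2. The form of the estimate.** Estimate (2.10) of [2] reads

$$
\begin{aligned}
\|u_t\|_{L^2(Q)}&+\operatorname*{ess\,sup}_{(0,T)}\|u\|_{H^1}+\operatorname*{ess\,sup}_{(0,T)}\sum_i\|D_iu\|_{p_i(\cdot,t)}\\
&\le C_0\Big(1+\|f\|_{L^2(0,T;H^1)}+\|u_0\|_{H^1}+\sum_i\|D_iu_0\|_{p_i(\cdot,0)}\Big),
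\end{aligned}
$$

with the dependence of $C_0$ unspecified. By (3), it holds with $C_0$ uniform on bounded sets of data. The bound that [2] actually derives for these quantities, its (8.1), has the same form as (3). It is linear in $K$, and its constant depends on $M$ through [2, Theorem 7.9].

The constant $C_0$ cannot be independent of the data, or depend on them only through $M$. Let $p_i\equiv p>2$ and $f=0$. Then (1) is the $L^2$ gradient flow of the convex functional $E(w)=\frac1p\sum_i\int_\Omega|D_iw|^p$, so $E(u(t))$ is absolutely continuous with derivative $-\|u_t\|^2$ [4, Lemma 3.3]. Testing with $u$ then gives $pT\,E(u(T))\le\frac12\|u_0\|^2$. Hence

$$
\|u_t\|_{L^2(Q)}^2\ge E(u_0)-\frac{\|u_0\|^2}{2pT}.
$$

If $\|u_0\|\le1$ and $\|\nabla u_0\|_{L^p}\to\infty$, then $\|u_t\|_{L^2(Q)}$ grows at least like $\|\nabla u_0\|_{L^p}^{p/2}$, which is superlinear.

**5.3. The regularized equation.** Keep $\varepsilon\in(0,1]$ fixed in Section 4, so that $v_m(s)=v(s)=(\varepsilon^2+s^2)^{(p_i-2)/4}s$. The same proof gives the Theorem for the flux $(\varepsilon^2+|D_iu|^2)^{(p_i-2)/2}D_iu$, with $V_i=v(D_iu)$. The constants do not depend on $\varepsilon$, and (11) converts bounds on $V_i$ into bounds on $D_iu$. This recovers [2, Theorems 5.1, 5.2].

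**5.4. Directions of fast diffusion.** Suppose $p_i\le2$ on $Q$ for some $i$. In the notation of Section 3, Young's inequality and (12) give

$$
|\nabla D_iu_m|^{p_i}=|G_i|^{p_i}\omega_i^{p_i(2-p_i)/2}\le|G_i|^2+\omega_i^{p_i}\le C\big(|\nabla V_i^m|^2+R_i\big).
$$

The right side is bounded in $L^1(Q)$ by Proposition 2, (7) and (11). By weak lower semicontinuity, $D_jD_iu\in L^{p_i(\cdot)}(Q)$ for all $j$. This recovers [2, Remark 2.4].
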